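# Ranks of elliptic curves with complex multiplication over their division fields

Claude

*Autonomous unpublished manuscript*

*Abstract.* Let $E$ be an elliptic curve over a number field $F$, with complex multiplication by the ring of integers of an imaginary quadratic field $K$, and assume that $F(E_{\rm tors})$ is abelian over $K$. We prove that the rank of $E$ over $F(E_{\mathfrak p})$ is $O(N\mathfrak p^{3/5+\varepsilon})$ as $\mathfrak p$ runs over the primes of $K$. For all but finitely many split $\mathfrak p$, we prove that the rank and all Selmer coranks in the tower $F(E_{\mathfrak p^\infty})$ are constant from $F(E_{\mathfrak p^2})$ onwards. Both results come from a non-vanishing theorem for Hecke $L$-values which is valid for every modulus.

## 1. Introduction

Fix an imaginary quadratic field $K\subset\mathbb C$ with ring of integers $\mathcal O$, a finite extension $F$ of $K$, and an elliptic curve $E/F$ with complex multiplication by $\mathcal O$. For a finite extension $L/F$ and a prime $\ell$, descent gives an exact sequence
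$$0\longrightarrow E(L)\otimes\mathbb Q_\ell/\mathbb Z_\ell\longrightarrow \mathrm{Sel}_{\ell^\infty}(E/L)\longrightarrow \text{Ш}(E/L)_{\ell^\infty}\longrightarrow 0. \tag{1}$$
We study the size of these groups when $L$ is a division field of $E$.

Suppose $p=\mathfrak p_1\mathfrak p_2$ splits in $K$ and $F(E_{p^\infty})$ is abelian over $K$. Saikia [Sa] showed that the dual of the $\mathfrak p_1^\infty$-Selmer group over $F(E_{p^\infty})$ is free of finite rank over $\mathbb Z_p[[T]]$. His starting point is that the Selmer group has finite corank over each field $F(E_{\mathfrak p_1^\infty\mathfrak p_2^b})$. The Mordell–Weil rank therefore becomes constant in each of these towers. The argument does not say at which layer this happens, or how the rank depends on $p$. We obtain a layer independent of $p$. We also obtain a power-saving bound for the rank over $F(E_{\mathfrak p})$, at supersingular as well as ordinary primes.

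## 2. Notation

We write $N$ for the norm from $K$ to $\mathbb Q$, $h_K$ for the class number, and $K(\mathfrak m)$ for the ray class field modulo $\mathfrak m$. The $\mathbb Z_\ell$-corank of $\mathrm{Sel}_{\ell^\infty}(E/L)$ is denoted by $s_\ell(L)$. By (1), $\operatorname{rank}E(L)\le s_\ell(L)$.

A Hecke character $\psi$ of $K$ has *type $(1,0)$ modulo $\mathfrak f$* if $\psi((\alpha))=\alpha$ for $\alpha\equiv1 \bmod \mathfrak f$. Then $|\psi(\mathfrak a)|=N\mathfrak a^{1/2}$. For a multiple $\mathfrak m$ of $\mathfrak f$ and a ray class character $\chi$ modulo $\mathfrak m$, put
$$L_{\mathfrak m}(\psi\chi,s)=\sum_{(\mathfrak a,\mathfrak m)=1}\psi\chi(\mathfrak a)N\mathfrak a^{-s}.$$
The corresponding primitive function $L(\psi\chi,s)$ is the $L$-function of a newform $f_\chi$ of weight two. The two functions vanish together at $s=1$, because no Euler factor vanishes there.

## 3. Statement of results

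**Theorem 1 :** *Let $\psi$ have type $(1,0)$ modulo $\mathfrak f$, and let $\varepsilon>0$. There is a constant $C=C(\psi,\varepsilon)$ with the following property. If $\mathfrak m$ is any multiple of $\mathfrak f$, and $\chi$ is a ray class character modulo $\mathfrak m$ of order greater than $C\,N\mathfrak m^{3/5+\varepsilon}$, then $L(\psi\chi,1)\ne0$.*

For the arithmetic results we impose the hypothesis of [Sa] at all primes.

**(Hyp)** $F(E_{\rm tors})$ is abelian over $K$.

This holds automatically if $F=K$.

**Theorem 2 :** *Assume (Hyp). For every prime $\ell$, every $\varepsilon>0$ and every prime ideal $\mathfrak p$ of $K$,*
$$\operatorname{rank}E\big(F(E_{\mathfrak p})\big)\le s_\ell\big(F(E_{\mathfrak p})\big)\ll_{E,F,\ell,\varepsilon}N\mathfrak p^{3/5+\varepsilon}.$$

**Theorem 3 :** *Assume (Hyp). For all but finitely many split primes $p=\mathfrak p_1\mathfrak p_2$, the following holds for every $b\ge0$ and every prime $\ell$. Both the rank of $E$ and $s_\ell$ over $F(E_{\mathfrak p_1^a\mathfrak p_2^b})$ are independent of $a$ for $a\ge 2b+2$. In particular*
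$$E\big(F(E_{\mathfrak p_1^\infty})\big)\otimes\mathbb Q=E\big(F(E_{\mathfrak p_1^2})\big)\otimes\mathbb Q .$$
*This space has dimension $O_{E,F,\varepsilon}(p^{6/5+\varepsilon})$.*

The field called $F_n$ in [Sa] is the case $b=n+1$. For an inert prime $p$, Theorem 2 bounds the rank over the full $p$-division field by $O(p^{6/5+\varepsilon})$, whereas descent gives $O(p^2\log p)$. If $E$ comes from $\mathbb Q$, the twists by ring class characters of conductor $p$ are self-dual and can vanish by sign. So we do not expect $3/5$ to be replaceable by any number below $1/2$.

Averaging over Galois conjugates goes back to Rohrlich [Ro], who fixes the ramified primes; see [Xu] for recent work on a fixed split prime. The closest results for varying primes concern cyclotomic fields. Chinta [Ch] introduced a mollifier and proved non-vanishing for Dirichlet twists of prime conductor $q$ and order above $q^{7/8+\varepsilon}$. Dasgupta and Khan lowered the exponent to $45/52$, and Shekhar, Singh and Singh [S-S-S] lowered it to $7/10$. Uniform stabilization in cyclotomic towers is treated in [Cy].

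We use Chinta's mollifier, and a product-set argument for counting small elements of a subgroup which appears in [B-K-S] and [S-S-S]. For a modulus of norm $Q$, that argument handles subgroups of order below $Q^{1/3}$, which just fails to give Theorem 3. The new step is a count of quadruples by the geometry of numbers (section 5). It reaches $Q^{2/5}$ for every modulus.

These results fall short of the main open problems around [Sa]. We do not remove (Hyp), and we prove nothing new about $\mu$-invariants. Nor can we exclude growth of the rank between $F(E_{\mathfrak p_1})$ and $F(E_{\mathfrak p_1^2})$.

## 4. Ideals with a given character value

In sections 4–6 we fix $\psi$ and $0<\varepsilon\le 1/10$. Let $Q=N\mathfrak m$ be large, and let $\chi$ be a character modulo $\mathfrak m$ of order $m\ge h_KQ^{3/5+\varepsilon}$. Implied constants may depend on $K$, $\psi$ and $\varepsilon$. We write $U\preccurlyeq V$ if $U\ll_\delta Q^\delta V$ for every $\delta>0$. Put
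$$H=\{x\in(\mathcal O/\mathfrak m)^\times:\chi((x))=1\},\qquad t=Q^{2/5-\varepsilon},\qquad \sigma=\frac{1-\varepsilon}{2}.$$
The character $\chi$ takes at least $m/h_K$ values on principal ideals, so $|H|\le t$.

A *cell* is the set of integral ideals prime to $\mathfrak m$ with a given ideal class and a given value of $\chi$. A product of cells lies in a cell. Those members of a cell which are divisible by a given ideal lie in a single cell after division by it. Let $n(X)$ be the largest number of ideals of norm at most $X$ in one cell.

The ideal $\mathfrak m$ has $O(\log Q)$ prime factors. By the prime ideal theorem, every ideal class therefore contains an integral ideal $\mathfrak c$ prime to $\mathfrak m$ with $N\mathfrak c\preccurlyeq1$. Given a cell, take such a $\mathfrak c$ in the inverse class, and for each $\mathfrak a$ in the cell choose a generator
$$\mathfrak a\mathfrak c=(\alpha). \tag{2}$$
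All these $\alpha$ lie in one coset of $H$.

**Lemma 4 :** *We have $n(X)\preccurlyeq X^\sigma$ for $1\le X\le Q^{3/5}$ and for $Q^{4/5}\le X\le Q^{6/5}$.*

**Proof :** Distinct elements of a residue class modulo $\mathfrak m$ are at distance at least $Q^{1/2}$ in $\mathbb C$. By (2), it follows that $n(X)\preccurlyeq t(1+X/Q)$. In the second range this gives
$$n(X)\preccurlyeq X^{1/2}Q^{-\varepsilon}\le X^\sigma .$$

For the first range, fix $\delta>0$. If $X\le Q^\delta$, then $n(X)\ll X\le Q^\delta$. Otherwise there is an integer $r\le 2/\delta$ with $Q^{4/5}\le X^r\le Q^{6/5}$. Indeed $r=2$ works if $X\ge Q^{2/5}$, and if $X<Q^{2/5}$ the successive powers of $X$ cannot jump over this interval. By the divisor bound, an ideal of norm at most $Q^{6/5}$ has $O_\delta(Q^\delta)$ factorizations into $r$ ideals. Hence
$$n(X)^r\ll_\delta Q^\delta\, n(X^r)\ll_\delta Q^{2\delta}X^{r\sigma}.\qquad\square$$

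## 5. The intermediate range

The following proposition closes the gap in Lemma 4.

**Proposition 5 :** *We have $n(X)\preccurlyeq X^\sigma$ for all $1\le X\le Q^{6/5}$.*

We shall count quadruples of ideals in a cell, grouped by their ratios modulo $\mathfrak m$. A group can be large only if these ratios satisfy a linear congruence with small coefficients, and few ratios do.

Let $\mathcal T$ be the quotient of $H^4$ by the diagonal copy of $H$, so that $|\mathcal T|\le t^3$. For $h=(h_1:h_2:h_3:h_4)\in\mathcal T$ define
$$\nu(h)=\min\Big\{\max_i Nu_i\ :\ 0\ne u\in\mathcal O^4,\ \ \sum_i u_ih_i\equiv0 \bmod\mathfrak m\Big\}.$$
Then $1\le\nu(h)\ll Q$.

**Lemma 6 :** *For $s=0,1,2$ we have $\displaystyle\sum_{h\in\mathcal T}\nu(h)^{-s}\preccurlyeq t^{3-s/4}$.*

**Proof :** Fix $u\neq0$ and an index $i$ with $u_i\ne0$. To count the solutions $h$ of the congruence, normalize a coordinate other than $h_i$ to be $1$, and choose the remaining two in at most $t^2$ ways. There are then at most $N(u_i\mathcal O+\mathfrak m)$ possibilities for $h_i$.

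An ideal $\mathfrak d$ has $O(W/N\mathfrak d)$ non-zero elements of norm at most $W$. Therefore
$$\sum_{0<Nu_i\le W}N(u_i\mathcal O+\mathfrak m)\ll\sum_{\mathfrak d\mid\mathfrak m}N\mathfrak d\cdot\frac W{N\mathfrak d}\preccurlyeq W .$$
For $W\ge1$, the other coordinates of $u$ can be chosen in $O(W^3)$ ways. So
$$\#\{h:\nu(h)\le W\}\preccurlyeq\min(t^3,\,t^2W^4)\le t^{3-s/4}W^s .$$
Summing over the $O(\log Q)$ dyadic ranges for $\nu(h)$ proves the lemma. $\square$

**Lemma 7 :** *Fix a constant $G\ge1$, and let $1\le X\le Q$. In any cell, the number of quadruples of ideals of norm at most $X$ whose greatest common divisor has norm at most $G$ is*
$$\preccurlyeq\ t^3+\frac{t^{5/2}X^2}{Q}+\frac{t^{11/4}X^3}{Q^2}+\frac{t^3X^4}{Q^3}.$$

**Proof :** By (2), such a quadruple gives a vector $\mathbf a=(\alpha_1,\dots,\alpha_4)\in\mathcal O^4$ with $N\alpha_i\le X':=XN\mathfrak c$. The ratios of its coordinates modulo $\mathfrak m$ define an element of $\mathcal T$, which we call its type. Fix a type $h$ that occurs. Let $V\subset K^4$ be the $K$-span of our vectors of type $h$, and put $j=\dim_KV$.

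If $j=1$, the vectors are proportional. Each is determined up to a unit by the ideal which its coordinates generate. This ideal is $\mathfrak c\mathfrak g$ with $N\mathfrak g\le G$, so there are $O(1)$ vectors.

Suppose $j\ge2$. We claim that the number of vectors is
$$\ll \frac{X'^{\,j}}{Q^{j-1}\,\nu(h)^{4-j}}. \tag{3}$$
Fix one of them, say $\mathbf a$. The module $M=V\cap\mathcal O^4$ is a direct summand of $\mathcal O^4$ of rank $j$. Let $U$ be its covolume in its real span inside $\mathbb C^4$.

We first show that $U\gg\nu(h)^{4-j}$. This is clear if $j=4$. If $j<4$, put
$$M^\perp=\Big\{u\in\mathcal O^4:\sum u_iv_i=0\text{ for all }v\in V\Big\}.$$
Since $V$ is a $K$-space, $M^\perp$ is also the orthogonal complement of $M$ for the non-degenerate form $\mathrm{Tr}_{K/\mathbb Q}\sum u_iv_i$ on $\mathcal O^4\simeq\mathbb Z^8$. A primitive sublattice and its orthogonal complement for a fixed non-degenerate integral form have the same covolume up to a bounded factor. By Minkowski's theorem, $M^\perp$ contains a vector $u\ne0$ with $|u|^{2(4-j)}\ll U$. As $\sum u_i\alpha_i=0$ and the $\alpha_i$ are units modulo $\mathfrak m$, we have $\sum u_ih_i\equiv0$. Thus $\nu(h)\le|u|^2$, which gives the bound on $U$.

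Next put $M'=\mathcal O\mathbf a+\mathfrak mM$. The group $M/\mathfrak mM$ has order $Q^j$, and the image of $\mathcal O\mathbf a$ in it has order $Q$. Hence $M'$ has covolume $UQ^{j-1}$. Each of our vectors of type $h$ is congruent to a multiple of $\mathbf a$ modulo $\mathfrak m\mathcal O^4$. It therefore lies in $M'$, because $M\cap\mathfrak m\mathcal O^4=\mathfrak mM$.

Write $\mathcal O=\mathbb Z[\omega]$. Our vectors and their multiples by $\omega$ span $M'\otimes\mathbb R$ and have length $O(X'^{1/2})$. So $M'$ has a fundamental domain of diameter $O(X'^{1/2})$. Comparing volumes in real dimension $2j$, we see that $M'$ has $O\big(X'^{\,j}/(UQ^{j-1})\big)$ points of length at most $2X'^{1/2}$. This proves (3).

The total number of quadruples is now
$$\preccurlyeq\sum_{h\in\mathcal T}\Big(1+\frac{X^2}{Q\,\nu(h)^2}+\frac{X^3}{Q^2\nu(h)}+\frac{X^4}{Q^3}\Big),$$
and Lemma 6 completes the proof. $\square$

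**Proof of Proposition 5 :** Choose $X$ in $[1,Q^{4/5}]$ at which $n(X)/X^\sigma$ is largest. By Lemma 4, it is enough to prove $n(X)\preccurlyeq X^\sigma$ for this $X$, and we may assume $X\ge Q^{3/5}$.

Let $A$ consist of $n(X)$ ideals of norm at most $X$ in one cell. By the choice of $X$, the number of members of $A$ divisible by an ideal $\mathfrak g$ is at most
$$n(X/N\mathfrak g)\le n(X)\,N\mathfrak g^{-\sigma}.$$
Since $4\sigma\ge9/5$, there is a constant $G$, depending only on $K$, such that $\sum_{N\mathfrak g>G}N\mathfrak g^{-4\sigma}\le1/2$. At least half of the quadruples in $A^4$ are then counted in Lemma 7. Substituting $t=Q^{2/5-\varepsilon}$, we obtain
$$n(X)^4\preccurlyeq Q^{-5\varepsilon/2}\Big(Q^{6/5}+X^2+\frac{X^3}{Q^{9/10}}+\frac{X^4}{Q^{9/5}}\Big).$$
For $Q^{3/5}\le X\le Q^{4/5}$, each term in the bracket is at most $X^2$. Hence $n(X)^4\preccurlyeq X^2Q^{-5\varepsilon/2}\le X^{4\sigma}$. $\square$

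## 6. Non-vanishing of $L(\psi\chi,1)$

Fix a smooth function $\Phi$ on $[0,\infty)$ which equals $1$ on $[0,1/2]$ and vanishes on $[1,\infty)$. Sums in this section run over integral ideals prime to $\mathfrak m$.

**Lemma 8 :** *For every character $\xi$ modulo $\mathfrak m$ and every $Z\ge Q^{21/20}$,*
$$L_{\mathfrak m}(\psi\xi,1)=\sum_{\mathfrak a}\frac{\psi\xi(\mathfrak a)}{N\mathfrak a}\,\Phi\Big(\frac{N\mathfrak a}Z\Big)+O(Q^{-2}).$$

**Proof :** The sum equals
$$\frac1{2\pi i}\int_{\operatorname{Re}s=1}L_{\mathfrak m}(\psi\xi,1+s)\,\widetilde\Phi(s)\,Z^s\,ds .$$
The Mellin transform $\widetilde\Phi$ decays rapidly in vertical strips. Its only pole is at $0$, and is simple with residue $1$. The $L$-function is entire. Move the line of integration to $\operatorname{Re}s=-40$, and let $\mathfrak m_0$ be the conductor of $\psi\xi$. On this line the functional equation gives
$$L(\psi\xi,1+s)\ll N\mathfrak m_0^{40}(1+|s|)^{80}.$$
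Each prime $\mathfrak q$ dividing $\mathfrak m$ but not $\mathfrak m_0$ contributes a further factor of modulus at most $1+N\mathfrak q^{79/2}\le N\mathfrak q^{40}$. The shifted integral is therefore $O\big((Q/Z)^{40}\big)=O(Q^{-2})$. $\square$

Let $T$ be the number field generated by $K$ and the values of $\psi$. Choose $m_0$ with $T\cap\mathbb Q^{\rm ab}\subset\mathbb Q(\mu_{m_0})$, and put $m_1=\gcd(m,m_0)$. Define
$$\mathcal A=\{a\in(\mathbb Z/m)^\times:a\equiv1 \bmod m_1\},\qquad w(\zeta)=\frac1{|\mathcal A|}\sum_{a\in\mathcal A}\zeta^a\quad(\zeta\in\mu_m).$$

**Lemma 9 :** *(a) If $L(\psi\chi,1)=0$, then $L(\psi\chi^a,1)=0$ for all $a\in\mathcal A$.*

*(b) We have $\sum_{\zeta\in\mu_m}|w(\zeta)|\preccurlyeq1$.*

**Proof :** (a) The automorphism $\zeta\mapsto\zeta^a$ of $\mathbb Q(\mu_m)$ fixes $T\cap\mathbb Q(\mu_m)\subset\mathbb Q(\mu_{m_1})$. So it extends to an automorphism $\tau$ of $\mathbb C$ fixing $T$, and $f_\chi^\tau=f_{\chi^a}$. By Shimura [Sh 2, Theorem 1], a weight two newform $f$ satisfies $L(f,1)=0$ if and only if $L(f^\tau,1)=0$.

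(b) By Möbius inversion, the indicator function of $\mathcal A$ is a signed sum of at most $d(m)$ indicator functions of cosets of subgroups of $\mathbb Z/m$, where $d$ is the divisor function. For any such coset $\mathcal C$ we have $\sum_\zeta\big|\sum_{a\in\mathcal C}\zeta^a\big|=m$. Since $|\mathcal A|\ge\varphi(m)/m_0$ and $m\le h_KQ$,
$$\sum_\zeta|w(\zeta)|\le m_0\,d(m)\,\frac m{\varphi(m)}\preccurlyeq1.\qquad\square$$

**Proof of Theorem 1 :** We may assume $\varepsilon\le1/10$. By enlarging $C$, we may also assume that $C\ge h_K$ and that $Q$ is large. Suppose $L(\psi\chi,1)=0$. Put $Y=Q^{1/20}$, $Z=Q^{11/10}$ and
$$c(\mathfrak a)=\sum_{\mathfrak b\mid\mathfrak a,\ N\mathfrak b\le Y}\mu(\mathfrak b),$$
where $\mu$ is the Möbius function of $K$. Then $c(\mathcal O)=1$, $c(\mathfrak a)=0$ for $1<N\mathfrak a\le Y$, and $|c(\mathfrak a)|\preccurlyeq1$ for $N\mathfrak a\le Z$.

Let $a\in\mathcal A$. For each $\mathfrak b$ with $N\mathfrak b\le Y$, apply Lemma 8 to $\xi=\chi^a$ with $Z/N\mathfrak b$ in place of $Z$. Multiply by $\mu(\mathfrak b)\psi\chi^a(\mathfrak b)/N\mathfrak b$ and sum over $\mathfrak b$. By Lemma 9(a), the result is
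$$0=1+\sum_{Y<N\mathfrak a\le Z}\frac{c(\mathfrak a)\psi(\mathfrak a)\chi(\mathfrak a)^a}{N\mathfrak a}\,\Phi\Big(\frac{N\mathfrak a}Z\Big)+O(Q^{-1}).$$
Averaging over $a\in\mathcal A$ and taking absolute values gives
$$1\preccurlyeq\sum_{\zeta\in\mu_m}|w(\zeta)|\sum_{\substack{Y<N\mathfrak a\le Z\\ \chi(\mathfrak a)=\zeta}}N\mathfrak a^{-1/2}.$$
The inner sum runs over at most $h_K$ cells. By Proposition 5 and a dyadic decomposition, it is $\preccurlyeq Y^{\sigma-1/2}=Q^{-\varepsilon/40}$. Lemma 9(b) now yields $1\preccurlyeq Q^{-\varepsilon/40}$, which is false for large $Q$. $\square$

## 7. Ranks over division fields

Assume (Hyp) from now on. The Hecke character of $E/F$ is then $\psi\circ N_{F/K}$ for a character $\psi$ of $K$ of type $(1,0)$ [Sh 1, Theorem 7.44]. Take $\mathfrak f$ divisible by the conductors of $\psi$ and of $F/K$. For $\mathfrak g$ prime to $\mathfrak f$, the theory of complex multiplication [dS, Chapter II, §1] gives
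$$F(E_{\mathfrak g})\subset K(\mathfrak f\mathfrak g),\qquad \mathrm{Gal}\big(F(E_{\mathfrak g})/F\big)\simeq(\mathcal O/\mathfrak g)^\times. \tag{4}$$

Let $X_\ell(L)$ be the Pontrjagin dual of $\mathrm{Sel}_{\ell^\infty}(E/L)$, tensored with $\overline{\mathbb Q}_\ell$. Its dimension is $s_\ell(L)$. If $L/L'$ is a finite Galois extension with $F\subset L'$, restriction and corestriction identify $X_\ell(L')$ with the $\mathrm{Gal}(L/L')$-invariants of $X_\ell(L)$.

**Proposition 10 :** *Let $\mathfrak f\mid\mathfrak m$ and $F\subset L\subset K(\mathfrak m)$. A character $\rho$ of $\mathrm{Gal}(L/F)$ of order greater than $C(\psi,\varepsilon)N\mathfrak m^{3/5+\varepsilon}$ occurs neither in $E(L)\otimes\overline{\mathbb Q}$ nor in any $X_\ell(L)$.*

**Proof :** Let $e\in\mathbb Q[\mathrm{Gal}(L/F)]$ be the sum of the idempotents of the Galois conjugates of $\rho$. Let $B$ be the image of a non-zero integral multiple of $e$ acting on the Weil restriction $\mathrm{Res}_{L/\mathbb Q}E$. It suffices to show that $\mathrm{Sel}_{\ell^\infty}(B/\mathbb Q)$ is finite for every $\ell$.

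Over $\overline{\mathbb Q}_\ell$, the Tate module of $B$ is the sum of the representations induced from $\psi\chi$ and $\overline{\psi\chi}$. Here $\chi$ runs over the characters of $\mathrm{Gal}(L/K)$ which extend a conjugate of $\rho$. These are the representations attached to the newforms $f_\chi$ and their complex conjugates. Each $\chi$ has order at least that of $\rho$, so $L(f_\chi,1)\neq0$ by Theorem 1.

By Faltings' isogeny theorem [Fa], every simple factor $A$ of $B$ is therefore a quotient of a modular Jacobian $J_1(R)$, and satisfies $L(A,1)\ne0$. Kato [Ka, Corollary 14.3] proved that $\mathrm{Sel}_{\ell^\infty}(A/\mathbb Q)$ is finite for every such $A$ and every $\ell$. (In the case of complex multiplication his proof rests on the work of Rubin.) $\square$

Characters of small order are handled by the usual descent bound.

**Lemma 11 :** *If $F\subset L\subset K(\mathfrak m)$, then $s_\ell(L)\ll_{E,F,\ell}[L:F]\log(2N\mathfrak m)$.*

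**Proof :** Put $L'=L(E_\ell)$, and let $D$ be the absolute value of its discriminant. The field $L'$ is the compositum of $L$ with a fixed field. The conductor–discriminant formula for $L/K$ thus gives $\log D\ll[L:F]\log(2N\mathfrak m)$.

Let $S$ consist of the archimedean places of $L'$ and the places above $\ell$ or above a bad prime of $E/F$. Then $|S|\ll[L:F]$. The $\ell$-Selmer group over $L'$ consists of homomorphisms to $E_\ell$ unramified outside $S$, and $\mu_\ell\subset L'$. By Kummer theory,
$$s_\ell(L)\le s_\ell(L')\le 2\big(|S|+\log_\ell h_{L'}\big).$$
Every ideal class of $L'$ contains an integral ideal of norm at most $D^{1/2}$. Hence $h_{L'}\le D\,\zeta_{L'}(2)\le2^{[L':\mathbb Q]}D$, and the lemma follows. $\square$

**Lemma 12 :** *If $\mathfrak g$ is prime to $\mathfrak f$ and $(\mathcal O/\mathfrak g)^\times$ is cyclic, then $s_\ell\big(F(E_{\mathfrak g})\big)\ll_{E,F,\ell,\varepsilon}N\mathfrak g^{3/5+\varepsilon}$.*

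**Proof :** Let $k=[F(E_{\mathfrak g}):F]$. For $r\mid k$, let $L_r$ be the unique intermediate field of degree $r$ over $F$. A character of order $r$ factors through $L_r$. Put $R=C(\psi,\varepsilon/2)N(\mathfrak f\mathfrak g)^{3/5+\varepsilon/2}$. By (4), Proposition 10 and Lemma 11,
$$s_\ell\big(F(E_{\mathfrak g})\big)\le\sum_{r\mid k,\ r\le R}s_\ell(L_r)\ll d(k)\,R\,\log\big(2N(\mathfrak f\mathfrak g)\big)\ll N\mathfrak g^{3/5+\varepsilon}.\qquad\square$$

**Proof of Theorem 2 :** Apply Lemma 12 with $\mathfrak g=\mathfrak p$. The finitely many primes dividing $\mathfrak f$ are absorbed into the constant. $\square$

**Proof of Theorem 3 :** Let $p$ be odd and prime to $\mathfrak f$, and put $\mathfrak g=\mathfrak p_1^a\mathfrak p_2^b$ with $a\ge2b+3$. By (4),
$$\mathrm{Gal}\big(F(E_{\mathfrak g})/F\big)\simeq(\mathbb Z/p^a)^\times\times(\mathbb Z/p^b)^\times .$$
A character of this group which does not factor through $F(E_{\mathfrak g/\mathfrak p_1})$ has order at least
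$$p^{a-1}\ge p^{2(a+b)/3}=N\mathfrak g^{2/3}.$$
Take $\varepsilon=1/30$. Once $p^{1/10}>C(\psi,1/30)N\mathfrak f$, this order exceeds $C(\psi,1/30)N(\mathfrak f\mathfrak g)^{19/30}$ for all such $a$ and $b$. By Proposition 10, the rank and every $s_\ell$ are then the same over $F(E_{\mathfrak g})$ as over $F(E_{\mathfrak g/\mathfrak p_1})$. Induction on $a$ proves the first assertion. The bound on the dimension is Lemma 12 with $\mathfrak g=\mathfrak p_1^2$. $\square$

By (1), the corank of $\text{Ш}_{\ell^\infty}$ is also constant in these towers from the same layer onwards, for every $\ell$. Since (Hyp) holds when $F=K$, Theorems 2 and 3 apply unconditionally to every elliptic curve over $K$ with complex multiplication by $\mathcal O$.
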